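\documentclass[a4paper,12pt,reqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Ii}{\mathrm{i}}
\newcommand{\om}{\omega}
\newcommand{\fb}{s_\mathrm{gh}}
\newcommand{\Hg}{H_\mathrm{gh}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\tg}{\tilde\gamma}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\PF}[1]{\noindent{\bf Proof of #1:} }
\newcommand{\QED}{\hfill$\blacksquare$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{center}
{\large\bfseries Supersymmetry algebra cohomology:\\[6pt]
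Primitive elements and their relations in all dimensions $D\geq 4$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the algebra of primitive elements of the supersymmetry algebra cohomology for every standard supersymmetry algebra in every dimension $D\geq4$, with any signature and any number $n$ of supercharges. Restriction to the nilpotence variety maps it onto the algebra of polynomial functions on that variety with values in the exterior algebra of the annihilator of the spinor. This map is bijective for all but five supersymmetry algebras, and for these its kernel is one-dimensional. In particular, we obtain an exact criterion for a cocycle to be a coboundary. The cohomology of degree $p\geq1$ in the translation ghosts is nonzero precisely when $p\leq D-1-n/4$, and so it vanishes in all dimensions $D\geq12$. For the type IIB algebra we list all relations and all irreducible representations. The proofs need no computer calculations.
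\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We consider Brandt's supersymmetry algebra cohomology \cite{B1} for the algebras
\begin{align}
[P_a,P_b]=0,\quad [P_a,Q_\alpha]=0,\quad \{Q_\alpha,Q_\beta\}=-2\,\gamma^a_{\alpha\beta}P_a
\label{alg}
\end{align}
with $a=1,\dots,D$ and $\alpha=1,\dots,n$, in any dimension $D\geq4$. The index $\alpha$ runs over all independent supercharges. In the notation of ref.~\cite{B4} one has $\gamma^a=-\frac12M\otimes\Gamma^aC^{-1}$, restricted to Weyl spinors where these are used. All coefficients are complex. We may therefore take the metric to be $\delta^{ab}$, and the signature only limits the values of $n$ and the chiralities that occur. We call \eqref{alg} \emph{standard} if the $\gamma^a$ are symmetric and invertible and obey
\begin{align}
\tg^a\gamma^b+\tg^b\gamma^a=2\,\delta^{ab},\qquad \tg^a=(\gamma^a)^{-1}.
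\label{cliff}
\end{align}
This includes all algebras of ref.~\cite{B4} and their counterparts in $D\geq12$. By the classification of spinor bilinears \cite{Del}, a standard algebra is determined over $\C$ by the pair $(D,n)$ and, for $D=2$ mod $4$, by the numbers of supercharges of either chirality. We identify algebras that differ by a reflection. The possible values of $n$ are the multiples of $n_{\min}(D)$, where
\begin{align}
\begin{array}{|c|cccccccc|}
\hline
D&4&5&6&7&8&9&10&11\\ \hline
n_{\min}&4&8&8&16&16&16&16&32\\ \hline
\end{array}
\qquad n_{\min}(D+8)=16\,n_{\min}(D).
\label{nmin}
\end{align}

Let $R=\C[\xi]$ be the ring of polynomials in the commuting supersymmetry ghosts $\xi^\alpha$, and let $\Omega$ be the algebra obtained by adjoining the anticommuting translation ghosts $c^a$. The primitive elements represent the cohomology $\Hg=\bigoplus_p\Hg^p$ of
\begin{align}
\fb=q^a(\xi)\,\partial_a,\qquad q^a=\xi^\top\gamma^a\xi,\qquad \partial_a=\frac{\partial}{\partial c^a}
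\end{align}
in $\Omega$. Here $p$ is the $c$-degree, that is, the degree in the $c^a$. For $4\leq D\leq11$, Brandt \cite{B3,B4} listed cocycles whose polynomial multiples span $\Hg$. These lists do not say which combinations are coboundaries, and they end at $D=11$. Our aim is to determine $\Hg$ itself, with its relations and its product, in all dimensions $D\geq 4$.

Put $V=\C^D$ and $S=\C^n$. For $v\in V$ write $\gamma(v)=v^a\gamma^a$ and $\tg(v)=v^a\tg^a$. The nilpotence variety and the annihilator of a spinor are
\begin{align}
Y=\{\xi\in S\,|\ q(\xi)=0\},\qquad \Ann(\xi)=\{v\in V\,|\ \gamma(v)\xi=0\}.
\end{align}
Identifying the $c^a$ with the basis vectors of $V$, we regard an element of $\Omega$ as a polynomial map $S\to\Lambda V$. We define the algebra $E=\bigoplus_pE^p$ by
\begin{align}
E^p=\{\text{polynomial maps }u:Y\to\Lambda^pV\ |\ u(\xi)\in\Lambda^p\Ann(\xi)\text{ for all }\xi\in Y\}.
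\end{align}
A multivector lies in $\Lambda\Ann(\xi)$ if and only if its contractions with all linear forms vanishing on $\Ann(\xi)$ are zero. Hence the condition on $u$ is equivalent to
\begin{align}
(\gamma^a\xi)_\alpha\,\partial_au=0\ \text{ on }Y\qquad(\alpha=1,\dots,n).
\label{lin}
\end{align}
Differentiating $q^a\partial_a\om=0$ with respect to $\xi^\alpha$ shows that every cocycle satisfies \eqref{lin}. Coboundaries vanish on $Y$. Restriction to $Y$ therefore defines a homomorphism of $R$-algebras
\begin{align}
\rho:\ \Hg\to E .
\end{align}

\begin{theorem}[Primitive elements in all dimensions]\label{main}\quad\\
For every standard supersymmetry algebra with $D\geq4$ the following holds.
\begin{enumerate}
\item[(i)] $\rho$ is surjective.
\item[(ii)] $\rho$ is injective, with exactly five exceptions. For $(D,n)=(4,4)$, $(6,8)$, $(10,16)$ its kernel is spanned by the class of $\Theta=c^aq^a$. For $(D,n)=(5,8)$, $(9,16)$ it is spanned by the class of the Lorentz invariant bilinear in $\xi$.
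\item[(iii)] For $p\geq1$ one has $\Hg^p\neq0$ if and only if $p\leq D-1-n/4$. In particular, $\Hg^p=0$ for all $p\geq1$ when $D\geq12$.
\end{enumerate}
\end{theorem}

Thus, apart from five classes, a cocycle is a coboundary if and only if it vanishes wherever $q(\xi)=0$. The extreme case $D-p-1=n/4$ in (iii) is the Bose--Fermi matching condition of the brane scan \cite{AETW}. The bound in (iii) applies to all cocycles, whatever their degree in $\xi$ or their Lorentz transformation law.

Section \ref{ext} describes the method, and section \ref{facts} collects auxiliary facts. Section \ref{large} treats all algebras with $n\geq4D-4$. The thirteen remaining algebras are treated in sections \ref{minimal} to \ref{max}, and section \ref{all} completes the proof.

Much is already known for $D\leq11$. In that range the bound in (iii) can be read off case by case from Brandt's lists, which we do not use. Movshev, Schwarz and Xu \cite{MSX} obtained, with computer algebra, the representation content of $\Hg$ for the minimal algebras with $D\leq11$ and for the reductions of the minimal algebras in $D=10,11$. The five exceptional classes appear in their results as additional scalars. Eager, Saberi and Walcher \cite{ESW} related $\Hg$ to the nilpotence variety and announced its computation for the chiral algebra $(6,16)$. For chiral algebras in $D=6$ it also follows from the homology of Littlewood complexes \cite{SSW}. Hahner and Saberi \cite{HS} identified the top $c$-degree with $D-\operatorname{codim}Y$. The orbits in $Y$ are studied in refs.~\cite{ESW,ES,Hah}, and the geometry of $Y$ for $D=11$ in refs.~\cite{BN,Mov}. To our knowledge, the description of $\Hg$ by (i) and (ii), the results for $D\geq12$, and the relations and decomposition for type IIB in lemma \ref{IIB} are new.

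\section{Dimensional extension and restriction to $Y$}\label{ext}

We add the translation ghosts one at a time. This is Brandt's dimensional extension \cite{B4}, which also appears as an exact sequence in ref.~\cite{MSX}. The additional ingredient is to keep track of the values of the cocycles on $Y$. This reduces the problem to $c$-degrees $0$ and $1$.

For $r\leq D$ let $V_r\subset V$ be the span of the first $r$ basis vectors. Let $\Omega_r\subset\Omega$ and $E^p_r\subset E^p$ consist of the elements that do not involve $c^{r+1},\dots,c^D$, and let $H^p_r$ be the cohomology of $\fb$ in $\Omega_r$. Let $I_r=(q^1,\dots,q^r)\subset R$, with zero set $Y_r\supset Y$, and put $I=I_D$. Then $H^0_r=R/I_r$. For $r\geq4$ the matrices $\gamma^1,\dots,\gamma^r$ define a standard algebra, the \emph{reduction} to $r$ dimensions. Its cohomology is $H_r$, its nilpotence variety is $Y_r$, and its annihilators are $\Ann(\xi)\cap V_r$. Throughout we set
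\begin{align}
r_0=n/4+1 .
\end{align}

\begin{lemma}[Dimensional extension]\label{lemext}\quad\\
Let $D>r_0$. Assume (a), (b), (d) and one of (c), (c$'$):
\begin{enumerate}
\item[(a)] $H^p_{r_0}=0$ for all $p\geq1$.
\item[(b)] $\Ann(\xi)\cap V_r=0$ for all $r$ and all $\xi\in Y_r\setminus Y$.
\item[(c)] $I_r$ is a radical ideal for $r_0\leq r\leq D$.
\item[(c$'$)] The same holds except for $r=D-1$, where $\sqrt{I_{D-1}}=I_{D-1}\oplus\C q^D$, and $\Theta=c^aq^a$ is a cocycle.
\item[(d)] $\rho:\Hg^1\to E^1$ is surjective.
\end{enumerate}
Then for $r_0\leq r\leq D$ and $p\geq1$, restriction to $Y$ maps $H^p_r$ onto $E^p_r$. This map is injective, except that under (c$'$) it has the one-dimensional kernel $\C\Theta$ for $(r,p)=(D,1)$.

Moreover, $\rho$ is surjective for the algebra and for its reductions to $r\geq\max(4,r_0)$ dimensions. Its kernel is zero, except that under (c$'$) it is $\C\Theta$ for $r=D$ and $\C q^D$ for $r=D-1$.
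\end{lemma}

\PF{lemma \ref{lemext}}
For $r>r_0$ write $\om\in\Omega_r$ as $\om=c^r\om'+\om''$ with $\om',\om''\in\Omega_{r-1}$. It is a cocycle if and only if
\begin{align}
\fb\om'=0,\qquad q^r\om'+\fb\om''=0 .
\label{split}
\end{align}
If $\om'=\fb\eta$ with $\eta\in\Omega_{r-1}$, then $c^r$ can be removed:
\begin{align}
\om+\fb(c^r\eta)=\om''+q^r\eta\in\Omega_{r-1}.
\label{remove}
\end{align}

\emph{Step 1.} Let $\om$ be a cocycle of $c$-degree $1$ such that $\om'$ vanishes on $Y$. We claim that $\om'$ vanishes on all of $Y_{r-1}$. By \eqref{split} we have $q^r\om'\in I_{r-1}$, so $\om'$ vanishes on $Y_{r-1}\setminus Y_r$. At a point of $Y_r\setminus Y$ the gradients $2\gamma^a\xi$ of $q^1,\dots,q^r$ are independent by (b). Such a point is therefore a limit of points of $Y_{r-1}\setminus Y_r$, which proves the claim.

Thus $\om'\in\sqrt{I_{r-1}}$. If (c$'$) holds and $r=D$, we subtract a constant multiple of $\Theta$ from $\om$ to achieve $\om'\in I_{r-1}$. In all other cases this holds already. Now \eqref{remove} applies. Neither operation changes the values of $\om$ on $Y$.

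\emph{Step 2: injectivity.} We use induction on $r$, starting with (a). Let $\om\in\Omega_r$ be a cocycle of $c$-degree $p\geq1$ that vanishes on $Y$. Then $\om'$ vanishes on $Y$. If $p\geq2$, then $\om'$ is a coboundary in $\Omega_{r-1}$ by induction, and \eqref{remove} applies. If $p=1$, step 1 applies. In both cases we arrive at a cocycle in $\Omega_{r-1}$ that vanishes on $Y$, and this is a coboundary by induction.

The class of $\Theta$ is nonzero. Otherwise, counting degrees, $\Theta=\fb(b_{ab}c^ac^b)=2b_{ab}q^ac^b$ with constant antisymmetric $b_{ab}$. This is impossible because the $q^a$ are linearly independent.

\emph{Step 3: surjectivity for $p=1$.} We use descending induction on $r$, starting with (d). An element of $E^1_{r-1}\subset E^1_r$ is the restriction of a cocycle $\om\in\Omega_r$, and $\om'$ vanishes on $Y$. Step 1 gives a cocycle in $\Omega_{r-1}$ with the same restriction.

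\emph{Step 4: surjectivity for $p\geq2$.} Step 3 and (a) give $E^1_{r_0}=0$. By \eqref{lin} each $\partial_a$ maps $E^p_r$ to $E^{p-1}_r$, so $E^p_{r_0}=0$ for all $p\geq1$. We proceed by ascending induction on $r$. Let $u\in E^p_r$. Then $\partial_ru\in E^{p-1}_{r-1}$ is the restriction of a cocycle $\om'\in\Omega_{r-1}$. The cocycle $q^r\om'$ has positive $c$-degree and vanishes on $Y$. By step 2 it equals $-\fb\om''$ for some $\om''\in\Omega_{r-1}$. Hence $c^r\om'+\om''$ is a cocycle. Its restriction differs from $u$ by an element of $E^p_{r-1}$, to which the induction hypothesis applies.

\emph{Step 5: reductions.} Let $p\geq1$. By (b), every element of the space $E^p$ of the reduced algebra vanishes on $Y_r\setminus Y$. Restriction from $Y_r$ to $Y$ therefore embeds that space in $E^p_r$, and the assertions on $\rho$ follow from steps 2 to 4. For $p=0$, the map $\rho$ is the projection $R/I_r\to R/\sqrt{I_r}$, whose kernel is given by (c) or (c$'$). \QED

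\section{Definitions and auxiliary facts}\label{facts}

The group $\Spin(D)$ acts on $S$ with generators proportional to $\tg^{[a}\gamma^{b]}$, and $q:S\to V$ is equivariant. From \eqref{cliff} and its transpose we get $\tg(v)\gamma(v)=\gamma(v)\tg(v)=v\cdot v$. Hence $\Ann(\xi)$ is isotropic for $\xi\neq0$. For a null vector $v\neq0$ put $S_v=\ker\gamma(v)$.

\begin{lemma}[Spinors annihilated by a null vector]\label{null}\quad\\
$S_v$ has dimension $n/2$. On $S_v$ one has $q(\xi)=e_v(\xi)\,v$ with a nondegenerate quadratic form $e_v$. Hypothesis (b) of lemma \ref{lemext} holds for every standard algebra.
\end{lemma}

\PF{lemma \ref{null}}
Choose a null vector $v'$ with $2\,v\cdot v'=1$. Then
\begin{align}
\xi=\tg(v)\gamma(v')\xi+\tg(v')\gamma(v)\xi ,
\label{proj}
\end{align}
which shows that $S=S_v\oplus S_{v'}$. The summands have equal dimension because $\Spin(D)$ is transitive on nonzero null vectors. For $\xi\in S_v$ and $w\in V$, equations \eqref{proj} and \eqref{cliff} give
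\[
w\cdot q(\xi)=\xi^\top\gamma(v')\tg(v)\gamma(w)\xi=2\,(v\cdot w)\,\xi^\top\gamma(v')\xi .
\]
So $e_v=2\,\xi^\top\gamma(v')\xi$. This form is nondegenerate on $S_v$, since $S_v$ is a complement of the kernel of $\gamma(v')$.

Finally let $0\neq\xi\in Y_r$ and $0\neq v\in\Ann(\xi)\cap V_r$. Then $q(\xi)\in\C v\subset V_r$, while the first $r$ components of $q(\xi)$ vanish. Hence $\xi\in Y$, which proves (b). \QED

We use two classical theorems on a simply connected complex semisimple group $G$.

\emph{Kostant's theorem} \cite{Pro}. In an irreducible $G$-module, the ideal of the cone of highest weight vectors is generated by the invariant complement of the Cartan square in the space of quadratic polynomials. For example, the ideal of the matrices of rank at most one is generated by the $2\times2$ minors.

\emph{The Borel--Weil theorem} \cite{Bott}. The irreducible homogeneous vector bundles $\cV[\nu]$ on a flag variety $G/P$ are labelled by the highest weights $\nu$ of the Levi factor of $P$. The space of sections $\Sec\cV[\nu]$ is the irreducible $G$-module $[\nu]$ if $\nu$ is dominant for $G$, and is zero otherwise. We write weights by their Dynkin labels.

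The following consequence is familiar from Kempf's work \cite{Kempf}.
\begin{itemize}
\item[$(*)$] If a direct sum of irreducible homogeneous bundles is generated by a $G$-stable space of sections, then that space contains all sections.
\end{itemize}
Indeed, a $G$-stable space of sections of $\bigoplus_\nu\cV[\nu]\otimes M_\nu$ has the form $\bigoplus_\nu[\nu]\otimes M'_\nu$ with $M'_\nu\subset M_\nu$, and it generates only $\bigoplus_\nu\cV[\nu]\otimes M'_\nu$.

We apply this with $G=\Spin(D)$ to the variety $F$ of isotropic subspaces $L\subset V$ of dimension $d$. We need $d=1$ for $D=6,10$ and $d=2$ for $D=11$. Let $\cL$ be the tautological bundle on $F$, and put
\begin{align}
\tilde Y=\{(L,\xi)\in F\times Y\,|\ L\subset\Ann(\xi)\}.
\end{align}
By lemma \ref{null}, the fibre of $\tilde Y\to F$ over a line $\C v$ is the quadric cone $e_v=0$ in $S_v$. The fibre over a plane with basis $v_1,v_2$ is the whole vector space $S_{v_1}\cap S_{v_2}$. In both cases $\tilde Y$ is irreducible.

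Let $\cB=\bigoplus_m\cB_m$ be the bundle of polynomial functions on the fibres, graded by the degree $m$ in $\xi$. The unipotent radical of the stabilizer of $L$ has generators $\tg(w)\gamma(v)$ with $v\in L$ and $w\in L^\perp$. It acts trivially on $L$ and on the fibre. Hence $\cB_m$, $\cL\otimes\cB_m$ and their homogeneous subbundles are direct sums of irreducible homogeneous bundles.

\begin{lemma}[The spaces $E^0$ and $E^1$]\label{collapse}\quad\\
Assume that $\dim\Ann(\xi)\geq d$ for all $\xi\in Y$, with equality for some $\xi$.
\begin{enumerate}
\item[(i)] $Y$ is irreducible, $\dim Y=\dim\tilde Y$, $E^0=\Sec\cB$ and $E^1\subset\Sec(\cL\otimes\cB)$.
\item[(ii)] Let $\cN\subset\cB$ be the ideal generated by a homogeneous subbundle $\cN_2\subset\cB_2$, and assume $\Sec(\cL\otimes(\cB/\cN))=0$. Let $T$ be a $G$-stable space of cocycles of $c$-degree $1$ whose restrictions generate $\cL\otimes\cN_2$. Then
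\[
E^1=\Sec(\cL\otimes\cB)=\rho(R\,T).
\]
\end{enumerate}
\end{lemma}

\PF{lemma \ref{collapse}}
(i) The projection $\tilde Y\to Y$ is surjective. It is injective on the dense open set where $\Ann(\xi)=L$. This gives the assertions on $Y$. The polynomials generate $\cB$, so $E^0=\Sec\cB$ by $(*)$. The pullback of an element of $E^1$ takes values in $L$ on a dense subset of $\tilde Y$, and hence everywhere.

(ii) By assumption $\Sec(\cL\otimes\cB)=\Sec(\cL\otimes\cN)$. The space $\rho(R\,T)\subset E^1$ generates $\cL\otimes\cN$. By $(*)$ it contains all sections. \QED

\section{Primitive elements for $n\geq4D-4$, including $D\geq12$}\label{large}

The next proof bounds the dimension of the set where the Jacobian of the quadrics degenerates. Arguments of this type are standard. For a use in a related setting see ref.~\cite{CCJ}.

\begin{lemma}[The first $r_0$ quadrics]\label{reg}\quad\\
Let $2\leq r\leq\min(D,r_0)$. Then $Y_r$ has pure codimension $r$, and $\Ann(\xi)\cap V_r=0$ on a dense open subset of $Y_r$. The ideal $I_r$ is radical, and $H^p_r=0$ for all $p\geq1$.
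\end{lemma}

\PF{lemma \ref{reg}}
The Jacobian of $q^1,\dots,q^r$ has rank $r-\dim(\Ann(\xi)\cap V_r)$. Let $\Sigma\subset Y_r$ be the closed subset where this rank is less than $r$. By lemma \ref{null}, $\Sigma$ is the union of the cones $\{\xi\in S_v\,|\ e_v(\xi)=0\}$ over the null lines $\C v\subset V_r$. Therefore
\begin{align}
\dim\Sigma\leq(r-2)+(n/2-1)<n-r,
\label{count}
\end{align}
where the second inequality follows from $r\leq n/4+1$.

Every component of $Y_r$ has dimension at least $n-r$, so none lies in $\Sigma$. Hence the Jacobian has rank $r$ on a dense open subset of $Y_r$, and every component has codimension $r$. Now $r$ homogeneous polynomials with a zero set of codimension $r$ form a regular sequence. Their Koszul complex, which is $\Omega_r$, has no homology in positive degree, and $R/I_r$ is Cohen--Macaulay \cite[chapters 17, 18]{Eis}. By the Jacobian criterion $R/I_r$ is generically reduced. Having no embedded primes, it is reduced. \QED

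\begin{lemma}[Primitive elements for $n\geq4D-4$]\label{lemlarge}\quad\\
Let $n\geq4D-4$, which holds for every standard algebra with $D\geq12$. Then $\Hg^p=E^p=0$ for $p\geq1$. A polynomial in $\xi$ is a coboundary if and only if it vanishes on $Y$. Thus $\rho$ is bijective.
\end{lemma}

\PF{lemma \ref{lemlarge}}
The inequality means $D\leq r_0$, so lemma \ref{reg} applies with $r=D$. By \eqref{nmin} we have $n\geq64$ for $D=12$ and $n\geq128$ for $13\leq D\leq19$, which gives the inequality in these dimensions. It persists under $D\to D+8$, since $n_{\min}$ is then multiplied by $16$. \QED

\noindent{\em Comments:}\\
1. In these cases $\Omega$ is a free resolution of $\Hg^0$. The Poincar\'e series of $\Hg$ with respect to the degree in $\xi$ is therefore $(1+t)^D/(1-t)^{n-D}$.

2. By \eqref{nmin} there are exactly thirteen standard algebras with $n<4D-4$. They are the six algebras in the first column below and their reductions in the last column:
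\begin{align}
\begin{array}{|l|c|l|}
\hline
(D,n)&r_0&\text{reductions}\\ \hline
(4,4)&2&\\
(6,8)&3&(5,8),\ (4,8)\\
(10,16)&5&(9,16),\ (8,16),\ (7,16),\ (6,16)\text{ non-chiral}\\
(6,16)\text{ chiral}&5&\\
(10,32)\text{ type IIB}&9&\\
(11,32)&9&(10,32)\text{ type IIA}\\ \hline
\end{array}
\label{list}
\end{align}
For the six algebras, lemmas \ref{null} and \ref{reg} give hypotheses (a) and (b) of lemma \ref{lemext} and show that $I_{r_0}$ is radical. It remains to prove (d) and to examine $I_r$ for $r>r_0$.

\section{Primitive elements for $n=2D-4$ in $D=4,6,10$}\label{minimal}

Here $r_0=D/2$. These three algebras satisfy the Fierz identity of super Yang--Mills theory \cite{BH},
\begin{align}
\gamma(q(\xi))\,\xi=0 .
\label{fierz}
\end{align}
It says that the components of $\vartheta=c^a\gamma^a\xi$ are cocycles. Hence $\Theta=\xi^\top\vartheta$ is a cocycle too.

For $D=4$, the ideal $I$ is generated by the products of a component of one Weyl spinor with a component of the other, and $Y$ is a union of two complementary planes. For $D=6$, $Y$ is the five-dimensional cone of $4\times2$ matrices of rank at most one. For $D=10$, it is the eleven-dimensional cone of pure spinors. In all three cases $Y$ has pure codimension $r_0$ and $I$ is radical. For $D=6,10$ the latter is Kostant's theorem.

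\begin{lemma}[The algebras $(4,4)$, $(6,8)$, $(10,16)$]\label{lemmin}\quad\\
These algebras satisfy hypotheses (c$'$) and (d) of lemma \ref{lemext}.
\end{lemma}

\PF{lemma \ref{lemmin}}
We start with (d). For $D=6$ and $D=10$ the projectivization of $Y$ is a flag variety of $\Spin(6)\times\mathrm{SL}(2)$ and of $\Spin(10)$, respectively. The spaces $\Ann(\xi)$ are maximal isotropic and form an irreducible homogeneous bundle on it. The elements of $E^1$ of degree $m$ in $\xi$ are sections of this bundle twisted by $\mathcal O(m)$. By the Borel--Weil theorem they form a module that is irreducible or zero. For $m=0$ it is zero, because $Y$ spans $S$. For $m\geq1$ it contains nonzero restrictions of polynomial multiples of the $\vartheta_\alpha$, and so it is spanned by these.

For $D=4$ the same argument applies to each of the two planes, with the group $\Spin(4)$. Each component of $\vartheta$ in a Weyl basis vanishes on one of the planes, so the planes can be treated independently.

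We turn to (c$'$). Let $r_0<r<D$, let $W=V_r^\perp$, and let $\zeta=(q^{r+1},\dots,q^D)$ be the part of $q$ in $W$. Writing $\equiv$ for equality modulo $I_r$, we obtain from \eqref{fierz}
\begin{align}
\gamma(\zeta)\,\xi\equiv0 .
\label{fz}
\end{align}
By lemma \ref{null}, $S_w\subset Y_r$ for every nonzero null vector $w\in W$. There are four cases.

\emph{$\dim W=1$.} Since $\gamma^D$ is invertible, \eqref{fz} gives $q^D\xi^\alpha\equiv0$ for all $\alpha$. Hence $I=I_r\oplus\C q^D$ and $(q^D)^2\equiv0$. As $I$ is radical, $\sqrt{I_r}=I$.

\emph{$\dim W=2$.} Choose a null basis $w_\pm$ of $W$ with $2\,w_+\cdot w_-=1$. Write $\xi=\xi_++\xi_-$ with $\xi_\pm\in S_{w_\pm}$, and $\zeta=\zeta_+w_++\zeta_-w_-$. Then $\zeta_\pm=2\,\xi^\top\gamma(w_\mp)\xi$ is a nonzero quadratic form in $\xi_\pm$ alone. Applying $\tg(w_\mp)$ to \eqref{fz} gives $\zeta_\pm\xi_\mp\equiv0$. Every $f\in\sqrt{I_r}\subset I$ therefore satisfies
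\[
f\equiv\zeta_+\,g_+(\xi_+)+\zeta_-\,g_-(\xi_-)
\]
for some polynomials $g_\pm$. Restriction to $S_{w_\pm}\subset Y_r$ shows that $g_\pm=0$. So $I_r$ is radical.

\emph{$\dim W=3$ and $\dim W=4$.} These cases occur only for $D=10$. For $r=7$ the spinor $\xi$ is an $\mathrm{SL}(2)$ doublet $\lambda_i$ of eight-component spinors. The components of $\zeta$ are the scalar products $\zeta_{ij}=\lambda_i\cdot\lambda_j$, and \eqref{fz} reads
\begin{align}
\zeta_{1j}\,\lambda_2\equiv\zeta_{2j}\,\lambda_1 .
\label{sym}
\end{align}
For $r=6$ it consists of two doublets $\lambda_i$, $\mu_j$ of mutually dual four-component spinors, one for each factor of $\Spin(4)$. Now $\zeta_{ij}=\lambda_i\cdot\mu_j$, and \eqref{fz} consists of \eqref{sym} and $\zeta_{i1}\mu_2\equiv\zeta_{i2}\mu_1$.

Let $Z\subset Y_r$ be the union of the $S_w$ over the nonzero null $w\in W$. It is the irreducible variety on which each doublet, viewed as a matrix, has rank at most one. Its ideal $J$ is generated by the $2\times2$ minors of the doublets. By \eqref{sym}, the expression $\zeta_{ij}\lambda_k^\alpha\lambda_l^\beta$ is symmetric modulo $I_r$ under $i\leftrightarrow k$ and under $i\leftrightarrow l$. It is therefore symmetric under $k\leftrightarrow l$. The same argument applies to $\mu$. Hence $\zeta_{ij}\,J\subset I_r$.

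We treat $r=7$ first and then $r=6$, so that $I_{r+1}$ is already known to be radical. Any $f\in\sqrt{I_r}\subset I_{r+1}$ satisfies $f\equiv q^{r+1}g$ for some $g\in R$. The polynomial $f$ vanishes on $Z$, whereas $q^{r+1}$ does not vanish identically there, by lemma \ref{null}. So $g\in J$ and $f\in I_r$. \QED

\section{Primitive elements for the chiral algebra with $n=16$ in $D=6$}\label{six}

Here $V=\Lambda^2\C^4$, with the wedge product as scalar product. The ghosts are four spinors $\xi_1,\dots,\xi_4\in\C^4$, and
\begin{align}
q=M^{ij}\,\xi_i\wedge\xi_j,\qquad \Ann(\xi)=\{v\,|\ v\wedge\xi_i=0\text{ for all }i\},
\end{align}
where $M$ is a symplectic form.

\begin{lemma}[The chiral algebra $(6,16)$]\label{lemsix}\quad\\
$Y$ is irreducible of codimension $5$, and hypotheses (c) and (d) of lemma \ref{lemext} hold.
\end{lemma}

\PF{lemma \ref{lemsix}}
The components of $q$ are the symplectic products of the four vectors $(\xi^\alpha_i)_{i=1,\dots,4}$ labelled by $\alpha$. The ideal generated by the symplectic products of any finite number of generic vectors is radical \cite[section 9]{KS}. This gives (c).

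On $Y$ these four vectors span an isotropic subspace, so the matrix $(\xi^\alpha_i)$ has rank at most $2$. Thus the $\xi_i$ lie in a plane $K\subset\C^4$. Then $\Ann(\xi)\supset\Lambda^2K$, with equality when the rank is $2$. So lemma \ref{collapse} applies with $d=1$, and $\dim Y=4+7=11$.

The quadric $F$ is the Grassmannian of the planes $K$. Let $\cK$ be its tautological bundle of rank two, so that $\cL=\Lambda^2\cK$. Let $\cN_2$ be spanned by the $2\times2$ minors of $(\xi_1,\dots,\xi_4)\in K^4$. Then $\cB/\cN$ is a sum of bundles $\Sym^k\cK^*=\cV[0,0,k]$. The bundles $\cL\otimes\cV[0,0,k]=\cV[-1,0,k]$ have no sections.

Let $T$ consist of the $V$-valued polynomials $t^{ij}\xi_i\wedge\xi_j$ with antisymmetric $t$ and $t\wedge M=0$. They are cocycles, because their scalar product with $q$ is proportional to $(t\wedge M)\det(\xi^\alpha_i)$. Together with $q$, which vanishes on $\tilde Y$, they span all $\xi_i\wedge\xi_j$. Hence they generate $\cL\otimes\cN_2$, and lemma \ref{collapse} gives (d). \QED

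\section{Primitive elements for $n=32$ in $D=10$ and $D=11$}\label{max}

The three remaining algebras have the same reduction to nine dimensions, and we treat them together. Let $\tau^1,\dots,\tau^9$ be symmetric anticommuting $16\times16$ matrices with square $1$, and let $\tau^{10}$ be $\Ii$ times the unit matrix. These ten matrices define the algebra $(10,16)$. Write $\xi=(\lambda,\mu)$ with sixteen-component spinors $\lambda,\mu$, and put
\begin{align}
q^a=2\,\lambda^\top\tau^a\mu\quad(a\leq9),\qquad x=\lambda^\top\lambda,\quad y=\mu^\top\mu,\quad z=\lambda^\top\mu .
\end{align}
The type IIB algebra has $q^{10}=2\,\lambda^\top\tau^{10}\mu=2\Ii z$. The algebra $(11,32)$ has $q^{10}=\Ii(x+y)$ and $q^{11}=x-y$, for which \eqref{cliff} is immediate. Its reduction to ten dimensions is the type IIA algebra. The three ideals are
\begin{align}
I_{\rm B}=I_9+(z),\qquad I_{\rm M}=I_9+(x,y),\qquad I_{\rm A}=I_9+(x+y).
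\end{align}
We attach the same subscripts to $Y$ and $\tilde Y$.

\subsection{The variety for type IIB}

Identity \eqref{fierz} for the $\tau^a$ gives
\begin{align}
\sum_{a=1}^{10}(\lambda^\top\tau^a\lambda)(\lambda^\top\tau^a\mu)=0=\sum_{a=1}^{10}(\mu^\top\tau^a\mu)(\lambda^\top\tau^a\mu).
\label{fierzB}
\end{align}
So $\theta_\lambda=c^a\,\lambda^\top\tau^a\lambda$ and $\theta_\mu=c^a\,\mu^\top\tau^a\mu$ are cocycles.

For a null vector $v$ we have $S_v=K\oplus K$, where $K=\ker\tau(v)$ has dimension $8$. By lemma \ref{null} for the $\tau^a$, there is a nondegenerate symmetric form on $K$ with $\lambda^\top\tau^a\mu=\langle\lambda,\mu\rangle v^a$. The fibre of $\tilde Y_{\rm B}$ over $\C v$ is the cone $\langle\lambda,\mu\rangle=0$. On it,
\begin{align}
\theta_\lambda=\langle\lambda,\lambda\rangle\,v,\quad \theta_\mu=\langle\mu,\mu\rangle\,v,\quad
\Ii x=\langle\lambda,\lambda\rangle\,v^{10},\quad \Ii y=\langle\mu,\mu\rangle\,v^{10}.
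\label{fibre}
\end{align}

We use the classical separation of variables for two vectors in $K$ \cite{KV}. The polynomial ring is the tensor product of the polynomials in the three scalar products with the harmonic polynomials. The harmonic polynomials are the sum, over $k,l\geq0$, of $k+1$ copies of the irreducible $\mathrm{SO}(K)$-module with Young diagram $(k+l,l)$.

Let $\cK$ be the bundle with fibre $K$. We choose the labels so that the components of $\lambda$ span $[0,0,0,0,1]$. Then $\cK^*=\cV[0,0,0,0,1]$ and $\Lambda^2\cK^*=\cV[0,0,1,0,0]$. Each scalar product spans a copy of $\cL^*=\cV[1,0,0,0,0]$. Therefore
\begin{align}
\cB_m=\bigoplus_{2j+2l+k=m}(j+1)(k+1)\ \cV[j,0,l,0,k],
\label{BB}
\end{align}
where $j,k,l\geq0$, and $j$ is the degree in $\langle\lambda,\lambda\rangle$ and $\langle\mu,\mu\rangle$.

\begin{lemma}[The space $E^1$ for type IIB]\label{lemB}\quad\\
$Y_{\rm B}$ is irreducible of codimension $9$, $E^0=\Sec\cB$, and
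\[
E^1=\Sec(\cL\otimes\cB)=\rho(R\,\theta_\lambda+R\,\theta_\mu).
\]
\end{lemma}

\PF{lemma \ref{lemB}}
Let $\xi\in Y_{\rm B}$. The values of the cocycles $\theta_\lambda,\theta_\mu$ lie in $\Ann(\xi)$. If both values vanish, each of $\lambda,\mu$ is pure or zero. They are then annihilated by two maximal isotropic subspaces of the same family. In $\C^{10}$ such subspaces meet in odd dimension. So $\Ann(\xi)\neq0$ in every case. If $\mu=0$ and $\lambda$ is neither pure nor zero, lemma \ref{null} shows that $\Ann(\xi)$ is the line spanned by $\theta_\lambda(\xi)$.

Thus lemma \ref{collapse} applies with $d=1$, and $\dim Y_{\rm B}=8+15=23$. Let $\cN_2$ be spanned by $\langle\lambda,\lambda\rangle$ and $\langle\mu,\mu\rangle$. By \eqref{BB}, $\cL\otimes(\cB/\cN)$ is a sum of bundles $\cV[-1,0,l,0,k]$, which have no sections. By \eqref{fibre}, $\theta_\lambda$ and $\theta_\mu$ generate $\cL\otimes\cN_2$. \QED

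\subsection{The variety for $D=11$}

Here $F$ is the variety of isotropic planes $L\subset\C^{11}$, which has dimension $15$. The fibre of $\tilde Y_{\rm M}$ over $L$ is the eight-dimensional spin module of $L^\perp/L\cong\C^7$. We denote its $\Spin(7)$-invariant quadratic form by $\langle\xi,\xi\rangle$. The projective version of $\tilde Y_{\rm M}$ is the desingularization of refs.~\cite{BN,Mov}.

The Fierz identity of the supermembrane \cite{BH} states that $\Phi=\frac12c^ac^b\Phi_{ab}$, with $\Phi_{ab}=\xi^\top\Gamma_{ab}C^{-1}\xi$, is a cocycle. Hence so are the $\partial_a\Phi$.

\begin{lemma}[The space $E^1$ for $D=11$]\label{lemM}\quad\\
$Y_{\rm M}$ is irreducible of codimension $9$, $E^0=\Sec\cB$, and $E^1=\rho(\sum_aR\,\partial_a\Phi)$. On the fibre over the plane with basis $v_1,v_2$ one has, with a suitable normalization of the quadratic form,
\begin{align}
\Phi=\langle\xi,\xi\rangle\,v_1\wedge v_2 .
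\label{Phi}
\end{align}
\end{lemma}

\PF{lemma \ref{lemM}}
Let $0\neq\xi\in Y_{\rm M}$. Since $\Phi(\xi)\in\Lambda^2\Ann(\xi)$, we have $\dim\Ann(\xi)\geq2$ if $\Phi(\xi)\neq0$. If $\Phi(\xi)=0$, then $\xi$ is pure by Kostant's theorem, because $\Sym^2S=V\oplus\Lambda^2V\oplus\Lambda^5V$. In that case $\dim\Ann(\xi)=5$.

For $\xi\neq0$ in the fibre over $L$, isotropy gives $\Ann(\xi)\subset L^\perp$. If $\langle\xi,\xi\rangle\neq0$, the isotropic subspace $\Ann(\xi)/L\subset\C^7$ is invariant under the stabilizer $G_2\subset\Spin(7)$ of $\xi$. As $G_2$ acts irreducibly on $\C^7$, we get $\Ann(\xi)=L$. So lemma \ref{collapse} applies with $d=2$, and $\dim Y_{\rm M}=15+8=23$.

It follows that on the fibre $\Phi$ equals $v_1\wedge v_2$ times a $\Spin(7)$-invariant quadratic form. This form is nonzero because the generic $\xi$ in the fibre is not pure. This proves \eqref{Phi}.

Let $\cN_2$ be spanned by $\langle\xi,\xi\rangle$. The harmonic polynomials of each degree on the fibre are irreducible under $\Spin(7)$, so $\cB/\cN=\bigoplus_k\cV[0,0,0,0,k]$. Tensoring with $\cL=\cV[1,-1,0,0,0]$ gives the bundles $\cV[1,-1,0,0,k]$, which have no sections. By \eqref{Phi}, the $\partial_a\Phi$ generate $\cL\otimes\cN_2$. \QED

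\subsection{The three ideals}

\begin{lemma}[Coboundaries of $c$-degree zero]\label{rad}\quad\\
The ideals $I_{\rm B}$, $I_{\rm M}$ and $I_{\rm A}$ are radical.
\end{lemma}

\PF{lemma \ref{rad}}
Equation \eqref{fierzB} gives $xz,\,yz\in I_9$, so $Y_9=Y_{\rm B}\cup Y_{\rm M}$. By lemma \ref{reg}, $I_9$ is radical. Hence a polynomial that vanishes on both $Y_{\rm B}$ and $Y_{\rm M}$ lies in $I_9$.

\emph{The ideal $I_{\rm B}$.} The $\Spin(9)$-invariant quadrics are spanned by $x,y,z$. Rotations of the $(10,11)$-plane scale $\lambda$ and $\mu$ inversely, so $\Phi_{10,11}$ is a nonzero multiple of $z$. By \eqref{Phi}, on the smooth variety $\tilde Y_{\rm M}$ we have
\[
z\ \propto\ \langle\xi,\xi\rangle\,(v_1^{10}v_2^{11}-v_1^{11}v_2^{10}).
\]
The first factor defines a prime divisor with multiplicity one. The second factor is a section of $\cV[0,1,0,0,0]$, the ample generator of the Picard group $\mathbb Z$ of $F$. It therefore defines another prime divisor with multiplicity one.

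Let $f$ vanish on $Y_{\rm B}$. Its pullback to $\tilde Y_{\rm M}$ vanishes wherever $z$ does, so $f/z$ is regular on $\tilde Y_{\rm M}$. By lemma \ref{lemM} it is the pullback of a polynomial $g$. Then $f-zg$ vanishes on $Y_{\rm M}$ and on $Y_{\rm B}$. Hence $f\in I_{\rm B}$.

\emph{The ideal $I_{\rm M}$.} Let $f$ vanish on $Y_{\rm M}$. We now work on $\tilde Y_{\rm B}$ and regard $f$ as a section of the bundle \eqref{BB}. By \eqref{fibre}, the fibres over the smooth hyperplane section $v^{10}=0$ of the quadric $F$ are mapped into $Y_{\rm M}$. So the section $f$ vanishes along this hyperplane section and is divisible by $v^{10}$. In other words, $f$ is the tenth component $u^{10}$ of a section $u$ of $\cL\otimes\cB$. Lemma \ref{lemB} gives $u=g_1\theta_\lambda+g_2\theta_\mu$ with $g_1,g_2\in R$. Then $f-\Ii(g_1x+g_2y)$ vanishes on $Y_{\rm B}$ and on $Y_{\rm M}$. Hence $f\in I_{\rm M}$.

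\emph{The ideal $I_{\rm A}$.} Let $f$ vanish on $Y_{\rm A}\supset Y_{\rm M}$. As before, $f=u^{10}$ on $\tilde Y_{\rm B}$. Put $h=\langle\lambda,\lambda\rangle+\langle\mu,\mu\rangle$. By \eqref{fibre}, $u$ vanishes at all points with $h=0$ and $v^{10}\neq0$. In the polynomial ring of $K\oplus K$, the ideal
\[
\big(\langle\lambda,\mu\rangle,\ h\big)=\big(\langle\lambda+\mu,\lambda+\mu\rangle,\ \langle\lambda-\mu,\lambda-\mu\rangle\big)
\]
is prime, since it defines a product of two irreducible quadric cones. So the image of $u$ in the vector bundle $\cL\otimes(\cB/h\cB)$ vanishes for $v^{10}\neq0$, and hence on all of $F$. Multiplication by $\theta_\lambda+\theta_\mu$ maps $\cB$ isomorphically onto $\cL\otimes h\cB$. By lemma \ref{lemB} it follows that $u=g\,(\theta_\lambda+\theta_\mu)$ with $g\in R$. Then $f-\Ii g(x+y)$ vanishes on $Y_{\rm B}$ and on $Y_{\rm M}$. Hence $f\in I_{\rm A}$. \QED

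Lemmas \ref{lemB}, \ref{lemM} and \ref{rad} establish hypotheses (c) and (d) of lemma \ref{lemext} for type IIB and for $(11,32)$. In particular, $\rho$ is bijective for all three algebras of this section.

\subsection{Relations and representations for type IIB}

\begin{lemma}[Primitive elements for type IIB]\label{IIB}\quad\\
(i) Every cocycle equals $g_0+g_1\theta_\lambda+g_2\theta_\mu$ up to a coboundary, with $g_0,g_1,g_2\in R$. This cocycle is a coboundary if and only if there are $h_1,\dots,h_{10}\in R$ with
\begin{align}
g_0\equiv0,\quad g_1\equiv h_a\,\mu^\top\tau^a\mu,\quad g_2\equiv-h_a\,\lambda^\top\tau^a\lambda\pmod{I_{\rm B}}.
\end{align}
(ii) The parts of $\Hg$ of degree $m$ in $\xi$ decompose under $\Spin(10)$ as
\begin{align}
(\Hg^0)_m&=\bigoplus_{2j+2l+k=m}(j+1)(k+1)\,[j,0,l,0,k],\label{dec0}\\
(\Hg^1)_m&=\bigoplus_{2j+2l+k=m-2}(j+2)(k+1)\,[j,0,l,0,k],\label{dec1}
\end{align}
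with $j,k,l\geq0$.
\end{lemma}

\PF{lemma \ref{IIB}}
We know that $\Hg\cong E$. Since $\Ann(\xi)$ is generically a line, $E^p=0$ for $p\geq2$. The first assertion of (i) and all of (ii) now follow from lemma \ref{lemB}, equation \eqref{BB} and the Borel--Weil theorem.

For the relations, consider the bundle map $\cB\oplus\cB\to\cL\otimes\cB$ defined by $\theta_\lambda$ and $\theta_\mu$. Each fibre of $\cB$ is a free module over the polynomials in $\langle\lambda,\lambda\rangle$ and $\langle\mu,\mu\rangle$. So the kernel consists, fibre by fibre, of the multiples of $(\langle\mu,\mu\rangle,-\langle\lambda,\lambda\rangle)$. As a bundle it is generated by the polynomial multiples of the ten pairs
\[
(\mu^\top\tau^a\mu,\,-\lambda^\top\tau^a\lambda)=v^a\,(\langle\mu,\mu\rangle,\,-\langle\lambda,\lambda\rangle).
\]
By $(*)$ these span all its sections. Finally, $\Sec\cB=R/I_{\rm B}$ by lemmas \ref{lemB} and \ref{rad}. \QED

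\noindent{\em Comments:}\\
1. The cocycles $\theta_\lambda,\theta_\mu$ span the same space as Brandt's two generators $\Theta^{(1)}_{12}$ and $\Theta^{(1)}_{11}-\Theta^{(1)}_{22}$ \cite{B4}. By (ii), they and the constants span all Lorentz invariant classes.

2. As a check, \eqref{dec0} gives for $m=4$ the dimension
\[
3\cdot54+2\cdot945+4125+6\cdot1050+3\cdot6930+5\cdot2772=47127 .
\]
Subtracting $\dim(\Hg^1)_2=2$ leaves $47125=\binom{35}{4}-10\binom{33}{2}+\binom{10}{2}$. This is the Euler characteristic of the corresponding part of $\Omega$.

3. We have shown that $I_9=I_{\rm B}\cap I_{\rm M}$, where $I_{\rm B}$ and $I_{\rm M}$ are distinct primes of height $9$. Thus they are linked by the complete intersection $I_9$. The decomposition $Y_9=Y_{\rm B}\cup Y_{\rm M}$ and its interpretation as a linkage were proposed in ref.~\cite{ESW}. Reducedness of the projective scheme of $I_{\rm M}$ was proved in ref.~\cite{Mov} with explicit charts.

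\section{Primitive elements in all dimensions}\label{all}

\PF{theorem \ref{main}}
For $n\geq4D-4$ all assertions are contained in lemma \ref{lemlarge}. Every other standard algebra appears in \eqref{list}. By sections \ref{minimal} to \ref{max}, lemma \ref{lemext} applies to the six algebras in the first column. It applies with (c$'$) to $(4,4)$, $(6,8)$, $(10,16)$, and with (c) to the other three. This proves (i) and (ii). For the reductions $(5,8)$ and $(9,16)$, the kernel is spanned by the quadric of the omitted direction, which is their Lorentz invariant bilinear.

For (iii), take one of the six algebras and let $r_0<r\leq D$. We have seen that $Y$ has pure codimension $r_0$, so it is a union of components of $Y_{r_0}$. By lemma \ref{reg}, the gradients of $q^1,\dots,q^{r_0}$ are independent on a dense open set of smooth points of $Y$. The gradients of all the $q^a$ are conormal to $Y$. Hence the Jacobian of $q^1,\dots,q^r$ has rank exactly $r_0$ at these points, and
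\[
\dim(\Ann(\xi)\cap V_r)=r-r_0
\]
there. So $E^p_r=0$ for $p>r-r_0$. By \eqref{lin}, $E^p_r$ is the kernel of a matrix over the coordinate ring of $Y$, and kernels commute with localization. For $p\leq r-r_0$ it therefore has rank $\binom{r-r_0}{p}>0$ on each component of $Y$.

Lemma \ref{lemext} transfers both statements to $H^p_r$. The extra class $\Theta$ does not affect them, since it has $c$-degree $1\leq D-r_0$. As $r-r_0=r-1-n/4$, this proves (iii) for all algebras in \eqref{list}. \QED

\noindent{\em Comment:}\\
The assumption $D\geq4$ is needed. For $D=3$ and $n=2$ the variety $Y$ is a point. The ghosts $\xi^\alpha$ are then nontrivial cocycles that vanish on $Y$, and the $c^a$ are elements of $E^1$ that do not come from cocycles.

\end{document}
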